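\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Intermediate $\beta$-shifts and holes]{A short proof of the correspondence between intermediate $\beta$-shifts and greedy $\beta$-shifts with a hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Langeveld and Samuel [2022] realised each intermediate $\beta$-transformation as a greedy one with a hole at zero. They showed that the converse fails in general, but holds for small holes when the greedy expansion of $1$ is finite. We prove all three statements from first principles. One elementary lemma and the intermediate value theorem replace the classification of kneading invariants due to Barnsley, Steiner and Vince [2014]. The counterexample is verified by counting preimages, which excludes even discontinuous conjugacies.
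\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For $(\beta,\alpha)$ in $\Delta \coloneqq \{(\beta,\alpha) \colon 1<\beta<2,\ 0\leq\alpha\leq 2-\beta\}$, the map $T_{\beta,\alpha}(x) \coloneqq \beta x+\alpha \bmod 1$ of $[0,1]$ is called an \textsl{intermediate $\beta$-transformation}, and it is called \textsl{greedy} when $\alpha=0$. Its orbits produce expansions of real numbers in base $\beta$. Since the work of Parry \cite{P}, these expansions have been studied through the lexicographic order.

Placing a hole $[0,t)$ in a greedy transformation gives an open dynamical system, see \cite{KKLL}. Its \textsl{survivor set} and \textsl{bifurcation set} are
\begin{align*}
K^{+}_{\beta',0}(t) \coloneqq \{x\in[0,1) \colon T_{\beta',0}^{n}(x)\geq t \text{ for all } n\in\mathbb{N}_0\}
\quad\text{and}\quad
E^{+}_{\beta',0} \coloneqq \{t\in[0,1) \colon t\in K^{+}_{\beta',0}(t)\}.
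\end{align*}
We give a new proof of the following theorem of Langeveld and Samuel. As in their work, conjugacies are allowed countable exceptional sets; see Section~\ref{sec:words}.

\begin{theorem}[{\cite[Theorem 1.1]{LS}}]\label{thm:main}
\leavevmode
\begin{enumerate}[label={\rm(\arabic*)},leftmargin=*]
\item For each $(\beta,\alpha)\in\Delta$ there are $\beta'\in(1,2)$ and $t\in E^{+}_{\beta',0}$ such that $(T_{\beta,\alpha},[0,1])$ and $(T_{\beta',0},K^{+}_{\beta',0}(t))$ are topologically conjugate.
\item There are $\beta'\in(1,2)$ and $t\in E^{+}_{\beta',0}$, with $K^{+}_{\beta',0}(t)$ uncountable, such that these two systems are topologically conjugate for no $(\beta,\alpha)\in\Delta$.
\item Let $\beta'\in(1,2)$ satisfy $T^{n}_{\beta',0}(1)=0$ for some $n\in\mathbb{N}$. There is a $\delta\in(0,1/\beta')$ such that, for each $t\in E^{+}_{\beta',0}\cap[0,\delta)$, exactly one $(\beta,\alpha)\in\Delta$ admits an increasing topological conjugacy between the two systems.
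\end{enumerate}
\end{theorem}

The word \textsl{increasing} is not in the statement given in \cite{LS}. The pair singled out there is the one whose expansions are exactly those of the survivor set. This is also the pair that we construct, and Part~(3) implies its uniqueness. Some such normalisation is necessary: the reflection $x\mapsto 1-x$ conjugates $T_{\beta,\alpha}$ to $T_{\beta,2-\beta-\alpha}$, so for $t=0$ both $(\beta',0)$ and $(\beta',2-\beta')$ would otherwise qualify.

The proof in \cite{LS} rests on the theorem of Barnsley, Steiner and Vince \cite{BSV}, which characterises the kneading invariants of the maps $T_{\beta,\alpha}$ by conditions on order, entropy and renormalisation. It also uses the lexicographic description of intermediate $\beta$-shifts, Parry's characterisation of the expansions of $1$, and the positive dimension of survivor sets for small holes. We assume none of these results. Part~(1) and the existence statement in Part~(3) both come from Lemma~\ref{lem:key}, applied in a base found by the intermediate value theorem. Part~(2) and uniqueness each come from comparing lengths of intervals.

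Several ingredients have earlier sources. Estimating two expansions from their first differing digit goes back to \cite{P}, and is used in \cite[Section 4.1]{BSV}. The equation in Lemma~\ref{lem:key} is the usual kneading equation \cite{GH,BSV}. The closest precedent we know for the lemma is a criterion of Faller and Pfister \cite[Section 4]{FP}, which has a one-sided inequality of the same kind but is stated for their truncated $\varphi$-expansions. The two words in the counterexample, and the constant $\rho$ below, are taken from \cite{LS}. The estimate giving uniqueness is a form of the classical fact that a map of constant slope $\beta$ has entropy $\log\beta$, see \cite{MS}. The main simplification here is the observation that, for a small hole, the kneading equation has a root near $\beta'$ at which the one-sided inequality is automatic. Thus the root need not be identified with an entropy, and no renormalisations need to be excluded.

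Section~\ref{sec:prelim} fixes notation and contains the lemma, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Words and conjugacies}\label{sec:words}

Let $\sigma$ be the left shift on $\{0,1\}^{\mathbb{N}}$ and let $\prec$ be the lexicographic order. For $a,b\in\{0,1\}^{\mathbb{N}}$, set
\begin{align*}
\Sigma(b,a) \coloneqq \{\omega\in\{0,1\}^{\mathbb{N}} \colon b\preceq\sigma^{n}\omega\prec a \text{ for all } n\in\mathbb{N}_0\}.
\end{align*}
We call the pair $(b,a)$ \textsl{extremal} if $b\in\Sigma(b,a)$ and $\sigma^{n}a\preceq a$ for all $n\in\mathbb{N}_0$.

An \textsl{isomorphism} between systems $(f,X)$ and $(g,Y)$ is a bijection $h\colon X_0\to Y_0$ with $h\circ f=g\circ h$, where $X_0=f^{-1}(X_0)$ and $Y_0=g^{-1}(Y_0)$ have countable complements in $X$ and $Y$. It is a \textsl{topological conjugacy} if it is a homeomorphism. All our maps are finite-to-one, so a countable exceptional set remains countable when closed under images and preimages by $f$, $g$ and $h$. Hence any map which is bijective and intertwines $f$ and $g$ outside countable sets restricts to an isomorphism. This includes all conjugacies in the sense of \cite{LS}. Likewise, a monotone isomorphism between subsets of $\mathbb{R}$ restricts to a topological conjugacy, since it and its inverse have only countably many discontinuities.

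\subsection{Intermediate \texorpdfstring{$\beta$}{beta}-shifts}\label{sec:shifts}

Fix $(\beta,\alpha)\in\Delta$ and let $p=(1-\alpha)/\beta$. Define $T^{+}$ on $[0,1)$ and $T^{-}$ on $(0,1]$ by $x\mapsto\beta x+\alpha-d$, where the \textsl{digit} $d$ is $0$ for $x<p$ and $1$ for $x>p$. At $x=p$ the digit is $1$ for $T^{+}$ and $0$ for $T^{-}$. Each map preserves its domain, and $T^{+}$ is the restriction of $T_{\beta,\alpha}$. Let $\tau^{\pm}(x)=\tau^{\pm}_{\beta,\alpha}(x)$ be the sequence of digits along the $T^{\pm}$-orbit of $x$, so that $\sigma\circ\tau^{\pm}=\tau^{\pm}\circ T^{\pm}$. We write
\begin{align*}
\Omega^{+}_{\beta,\alpha} \coloneqq \tau^{+}_{\beta,\alpha}([0,1))
\quad\text{and}\quad
\mathcal{K}^{+}_{\beta',0}(t) \coloneqq \tau^{+}_{\beta',0}(K^{+}_{\beta',0}(t)).
\end{align*}
Prescribing the first $m$ digits of $\tau^{+}(x)$ partitions $[0,1)$ into finitely many half-open intervals, the \textsl{cylinders of level $m$}. On each of them $T_{\beta,\alpha}^{m}$ is affine with slope $\beta^{m}$.

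For $z>1$ set $\pi_{z}(\omega) \coloneqq \sum_{k\geq1}\omega_{k}z^{-k}$, which is continuous and non-increasing in $z$, and let $\pi=\pi_{\beta,\alpha} \coloneqq \pi_{\beta}-\alpha/(\beta-1)$. If $\omega=\tau^{\pm}(x)$, then $x=\sum_{k=1}^{n}(\omega_k-\alpha)\beta^{-k}+\beta^{-n}(T^{\pm})^{n}(x)$ for all $n$, and so $\pi(\tau^{\pm}(x))=x$. This gives one inclusion in
\begin{align}\label{eq:values}
\Omega^{+}_{\beta,\alpha}=\{\omega\in\{0,1\}^{\mathbb{N}} \colon 0\leq\pi(\sigma^{n}\omega)<1 \text{ for all } n\in\mathbb{N}_0\}.
\end{align}
For the other, take integer and fractional parts in the identity $\beta\pi(\sigma^{n}\omega)+\alpha=\omega_{n+1}+\pi(\sigma^{n+1}\omega)$.

If $\omega\prec\nu$ and these words first differ in place $k\geq1$, then
\begin{align}\label{eq:first}
\pi(\omega)-\pi(\nu)=\beta^{-k}\bigl(\pi(\sigma^{k}\omega)-\pi(\sigma^{k}\nu)-1\bigr).
\end{align}
Consequently, for words $\omega$ and $\nu$ all of whose shifts are mapped into $[0,1]$ by $\pi$,
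\begin{align}\label{eq:order}
\omega\preceq\nu \quad\text{implies}\quad \pi(\omega)\leq\pi(\nu).
\end{align}
In particular, $\tau^{+}$ and $\tau^{-}$ are strictly increasing and $\tau^{+}(x)\prec\tau^{-}(1)$ for all $x\in[0,1)$. Thus $(\tau^{+}(0),\tau^{-}(1))$ is extremal.

\subsection{A sufficient condition for \texorpdfstring{$\Sigma(b,a)$}{Sigma(b,a)} to be an intermediate \texorpdfstring{$\beta$}{beta}-shift}

\begin{lemma}\label{lem:key}
Let $(b,a)$ be extremal, and let $\beta\in(1,2)$ satisfy
\begin{align*}
\pi_{\beta}(a)=\pi_{\beta}(b)+1
\quad\text{and}\quad
\pi_{\beta}(\sigma^{n}a)>\pi_{\beta}(b) \ \text{ for all } n\in\mathbb{N}_0.
\end{align*}
Setting $\alpha=(\beta-1)\pi_{\beta}(b)$, we have $(\beta,\alpha)\in\Delta$ and $\Omega^{+}_{\beta,\alpha}=\Sigma(b,a)$.
\end{lemma}

\begin{proof}
Since $\pi_{\beta}(a)\leq1/(\beta-1)$, we have $0\leq\alpha\leq2-\beta$. In terms of $\pi=\pi_{\beta,\alpha}$, the hypotheses read $\pi(b)=0$, $\pi(a)=1$ and $\pi(\sigma^{n}a)>0$.

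The set $X=\{\omega \colon \sigma^{n}\omega\preceq a \text{ for all } n\in\mathbb{N}_0\}$ is shift invariant and contains $a$, so $M=\sup_{X}\pi-1$ is finite and non-negative. For $\omega\in X\setminus\{a\}$, applying \eqref{eq:first} to $\omega\prec a$ gives
\begin{align*}
\pi(\omega)-1=\beta^{-k}\bigl(\pi(\sigma^{k}\omega)-1-\pi(\sigma^{k}a)\bigr)<\beta^{-k}M\leq M/\beta.
\end{align*}
Hence $M\leq M/\beta$, and so $M=0$. The same inequality now shows that $\pi<1$ on $X\setminus\{a\}$, and in particular on $\Sigma(b,a)$.

Next let $L=\inf_{\Sigma(b,a)}\pi\leq\pi(b)=0$. We have just seen that $\pi(\sigma^{k}b)<1$ for all $k$. For $\omega\in\Sigma(b,a)\setminus\{b\}$, applying \eqref{eq:first} to $b\prec\omega$ therefore gives
\begin{align*}
\pi(\omega)=\beta^{-k}\bigl(\pi(\sigma^{k}\omega)+1-\pi(\sigma^{k}b)\bigr)>\beta^{-k}L\geq L/\beta.
\end{align*}
Hence $L\geq L/\beta$, and so $L=0$. By \eqref{eq:values}, we conclude that $\Sigma(b,a)\subseteq\Omega^{+}_{\beta,\alpha}$.

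In particular $b=\tau^{+}(0)$, which is the least element of $\Omega^{+}_{\beta,\alpha}$. All shifts of $a$ are mapped into $[0,1]$ by $\pi$, and $\pi(a)=1$, so \eqref{eq:order} shows that $\omega\prec a$ for every $\omega\in\Omega^{+}_{\beta,\alpha}$. As $\Omega^{+}_{\beta,\alpha}$ is shift invariant, it is contained in $\Sigma(b,a)$.
\end{proof}

The lemma contains the classical facts that we need, which go back to \cite{P,H,HS}.

\begin{corollary}\label{cor:classical}
\leavevmode
\begin{enumerate}[label={\rm(\roman*)},leftmargin=*]
\item For $(\beta,\alpha)\in\Delta$ we have $\Omega^{+}_{\beta,\alpha}=\Sigma(\tau^{+}_{\beta,\alpha}(0),\tau^{-}_{\beta,\alpha}(1))$.
\item For $\beta'\in(1,2)$ and $t\in[0,1)$ we have $\mathcal{K}^{+}_{\beta',0}(t)=\Sigma(\tau^{+}_{\beta',0}(t),\tau^{-}_{\beta',0}(1))$.
\item If $(b,a)$ is extremal, $a\neq1^{\infty}$ and $a$ has infinitely many ones, then $\Sigma(b,a)=\mathcal{K}^{+}_{\beta',0}(t)$ for some $\beta'\in(1,2)$ and $t\in E^{+}_{\beta',0}$.
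\end{enumerate}
\end{corollary}

\begin{proof}
For (i), apply Lemma~\ref{lem:key} to $b=\tau^{+}(0)$ and $a=\tau^{-}(1)$, noting that $\pi(b)=0$, $\pi(a)=1$ and $\pi(\sigma^{n}a)=(T^{-})^{n}(1)>0$. Part~(ii) follows from (i) because $\tau^{+}_{\beta',0}$ is strictly increasing.

In (iii), we have $\pi_{2}(a)<1$ and $\pi_{z}(a)\to\infty$ as $z\searrow1$, so $\pi_{\beta'}(a)=1$ for some $\beta'\in(1,2)$. Lemma~\ref{lem:key}, applied to $(0^{\infty},a)$, gives $\Omega^{+}_{\beta',0}=\Sigma(0^{\infty},a)$. This set contains $b$, say $b=\tau^{+}_{\beta',0}(t)$, and then $\mathcal{K}^{+}_{\beta',0}(t)=\Sigma(b,a)$ as in (ii). Finally, $t\in E^{+}_{\beta',0}$ since $b\in\Sigma(b,a)$.
\end{proof}

\section{The correspondence and its converse: Proof of Theorem \ref{thm:main}}\label{sec:proof}

To construct a conjugacy it is enough to show that
\begin{align}\label{eq:goal}
\Omega^{+}_{\beta,\alpha}=\mathcal{K}^{+}_{\beta',0}(t).
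\end{align}
Indeed, $h=\pi_{\beta'}\circ\tau^{+}_{\beta,\alpha}$ is then an increasing bijection from $[0,1)$ onto $K^{+}_{\beta',0}(t)$ satisfying $h\circ T_{\beta,\alpha}=T_{\beta',0}\circ h$ at every point. If a map on all of $[0,1]$ is wanted, setting $h(1)=h(1-1/\beta)$ preserves this identity and identifies only two points.

\begin{proof}[Proof of Part (1)]
Suppose that $\alpha<2-\beta$ and let $a=\tau^{-}_{\beta,\alpha}(1)$. Then $\pi_{\beta}(a)=1+\alpha/(\beta-1)<1/(\beta-1)$, so $a\neq1^{\infty}$. Also $\pi_{\beta}(\sigma^{n}a)\geq(T^{-})^{n}(1)>0$ for all $n$, so $a$ has infinitely many ones. Parts (i) and (iii) of Corollary~\ref{cor:classical} now give \eqref{eq:goal}.

If $\alpha=2-\beta$, then $1-T_{\beta,\alpha}(x)=T_{\beta,0}(1-x)$ for all but finitely many $x$, so we may take $\beta'=\beta$ and $t=0$.
\end{proof}

\begin{proof}[Proof of Part (2)]
Let $a=11(100)^{\infty}$ and $b=00(011)^{\infty}$. In these words, $111$ occurs only at the start of $a$, and $000$ only at the start of $b$. Hence $(b,a)$ is extremal, and by Corollary~\ref{cor:classical}\,(iii) the set $\Sigma=\Sigma(b,a)$ equals $\mathcal{K}^{+}_{\beta',0}(t)$ for some $\beta'\in(1,2)$ and $t\in E^{+}_{\beta',0}$.

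Let $V$ be the set of words with four $\sigma^{2}$-preimages in $\Sigma$, and let
\begin{align*}
J \coloneqq \{\eta \colon b\preceq00\eta \text{ and } 11\eta\prec a\}=\{\eta \colon (011)^{\infty}\preceq\eta\prec(100)^{\infty}\}.
\end{align*}
If $\eta\in J$ and $u$ is a word of length at most two, then $b\preceq00\eta\preceq u\eta\preceq11\eta\prec a$. It follows that $V=J\cap\Sigma$. It also follows that $V$ contains every concatenation of the blocks $011$ and $100$ which uses $011$ infinitely often, since each shift of such a word has the form $u\eta$. So $V$ is uncountable.

Each $\omega\in V$ has the form $011\eta$ or $100\eta$. In the first case, $\omega\succeq(011)^{\infty}$ and $11\eta\prec a$ give $\eta\in J$. In the second, $\omega\prec(100)^{\infty}$ and $00\eta\succeq b$ give $\eta\in J$. Thus $\sigma^{3}$ maps $V$ into itself and is at most two-to-one there.

Suppose that $(\sigma,\Sigma)$ is isomorphic to some $T=T_{\beta,\alpha}$. Up to countable sets, $V$ corresponds to the set $W$ of points with four $T^{2}$-preimages in $[0,1)$. This set is the intersection of the $T^{2}$-images of four cylinders of level two. It is therefore an interval, and being uncountable it has length $|W|>0$. Outside a countable set, $T^{3}$ maps $W$ into itself and is at most two-to-one there. Hence $\beta^{3}|W|\leq2|W|$, that is, $\beta^{3}\leq2$. However, the preimages of a point of $W$ with digits $00$ and $11$ lie in $[0,1)$ at distance $\beta^{-1}+\beta^{-2}$. So $\beta^{2}>\beta+1>2$, a contradiction.
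\end{proof}

\begin{proof}[Proof of Part (3)]
\textsl{Existence.} Let $a=\tau^{-}_{\beta',0}(1)$. The $T_{\beta',0}$-orbit of $1$ reaches $0$ through the point $1/\beta'$, which the corresponding map $T^{-}$ sends back to $1$. The $T^{-}$-orbit of $1$ is thus a finite subset of $(0,1]$, and so
\begin{align*}
\rho \coloneqq \inf_{n\in\mathbb{N}_0}\pi_{\beta'}(\sigma^{n}a)>0.
\end{align*}
As $\pi_{\beta'}(a)=1$, we may choose first $\beta_{0}\in(1,\beta')$ and then an integer $N\geq2$ such that
\begin{align*}
1+\frac{\beta_{0}^{-N}}{\beta_{0}-1}<\pi_{\beta_{0}}(a)<1+\rho.
\end{align*}
Set $\delta=(\beta')^{-N}$, let $t\in E^{+}_{\beta',0}\cap[0,\delta)$ and let $b=\tau^{+}_{\beta',0}(t)$. By Corollary~\ref{cor:classical}\,(ii) we have $b\in\mathcal{K}^{+}_{\beta',0}(t)=\Sigma(b,a)$, so $(b,a)$ is extremal. Since $b$ begins with $N$ zeros, the function $z\mapsto\pi_{z}(a)-\pi_{z}(b)$ exceeds $1$ at $\beta_{0}$. At $\beta'$ it equals $1-t\leq1$. It therefore equals $1$ at some $\beta\in(\beta_{0},\beta']$, and for all $n\in\mathbb{N}_0$,
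\begin{align*}
\pi_{\beta}(b)=\pi_{\beta}(a)-1\leq\pi_{\beta_{0}}(a)-1<\rho\leq\pi_{\beta'}(\sigma^{n}a)\leq\pi_{\beta}(\sigma^{n}a).
\end{align*}
Lemma~\ref{lem:key} now gives \eqref{eq:goal}.

\textsl{Uniqueness.} If $(\beta,\alpha)$ and $(\tilde\beta,\tilde\alpha)$ both qualify, there is an increasing isomorphism from $T=T_{\beta,\alpha}$ to $S=T_{\tilde\beta,\tilde\alpha}$. Its domain and range are dense, so it extends to an increasing homeomorphism $h$ of $[0,1]$. By right continuity, $h\circ T=S\circ h$ on $[0,1)$. Thus $h$ sends the only discontinuity of $T$ in $[0,1)$ to that of $S$, and hence preserves digits.

Fix $m\in\mathbb{N}$, and let $r$ be the least length of a cylinder of level $m$ for $T$. Let $w>0$ be the supremum of $|h(I)|$ over intervals $I\subseteq[0,1)$ with $|I|\leq r$. The cylinders cut such an $I$ into at most two pieces. For each piece $I'$, the interval $T^{m}(I')$ has length at most $\beta^{m}r$, and so
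\begin{align*}
\tilde\beta^{m}\,|h(I')|=|S^{m}(h(I'))|=|h(T^{m}(I'))|\leq\lceil\beta^{m}\rceil\,w.
\end{align*}
Summing over the pieces and taking the supremum over $I$ yields $\tilde\beta^{m}\leq2\lceil\beta^{m}\rceil$. As $m$ is arbitrary, $\tilde\beta\leq\beta$, and by symmetry $\tilde\beta=\beta$. Finally, $0$ has the same expansion $b$ under both maps, so $\tilde\alpha=(\beta-1)\pi_{\beta}(b)=\alpha$.
\end{proof}

The hypothesis on $\beta'$ in Part~(3) was used only to obtain $\rho>0$. The conclusion therefore holds whenever the runs of zeros in $\tau^{-}_{\beta',0}(1)$ have bounded length. Also, the proof of Part~(2) makes no use of continuity, so it excludes every isomorphism.

\end{document}
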